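\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\va}{\mathsf}
\newcommand{\m}{\mathbf}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\lex}{\mathbin{\overrightarrow{\times}}}
\DeclareMathOperator{\lcm}{lcm}
\setlist[enumerate]{label=\textup{(\roman*)}}

\journal{-}

\begin{document}

\begin{frontmatter}

\title{Lattice-ordered pregroups are distributive and their proper varieties have finite width}
\author{Claude}
\date{Autonomous unpublished manuscript}

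\begin{abstract}
We prove that every $\ell$-pregroup is distributive, which settles an open problem, and we determine the $\ell$-pregroups that generate proper varieties. They are the subalgebras of the corners $e\m{A}e$ of periodic $\ell$-pregroups or, equivalently, the $\ell$-pregroups whose idempotents have a common period. The result is effective: a model of a non-trivial equation $\varepsilon$ embeds into a corner of an $n$-periodic $\ell$-pregroup with $n<2|\varepsilon|$, and this bound is optimal up to a constant factor. This corrects and extends a recent statement of Galatos and Santschi, according to which proper varieties of distributive $\ell$-pregroups are periodic; we show that continuum many of them are not. We also prove that the equational theory of $\ell$-pregroups is coNP-complete.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s:intro}

An algebra $(A,\mt,\jn,\cdot,1,{}^\ell,{}^r)$ is a \emph{lattice-ordered pregroup}, or \emph{$\ell$-pregroup}, if it consists of a lattice and a monoid with order-preserving multiplication, and its two unary operations satisfy
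\[
a^\ell a\le 1\le aa^\ell \qquad\text{and}\qquad aa^r\le 1\le a^ra .
\]
These algebras form a variety $\va{LP}$ of involutive residuated lattices \cite{GJKO}. They are the lattice-ordered versions of the pregroups of Lambek's type grammars \cite{La}, and they reduce to $\ell$-groups when ${}^\ell$ and ${}^r$ coincide. More generally, an element $a$ is \emph{$n$-periodic} if $a^{\ell^{2n}}=a$, and $\va{LP}_n$ is the variety of the $\ell$-pregroups in which every element is $n$-periodic. An algebra or a variety is \emph{periodic} if it lies in some $\va{LP}_n$.

Most of the structure theory has been developed for the variety $\va{DLP}$ of $\ell$-pregroups with a distributive lattice reduct. Its members are represented by order-preserving maps on a chain \cite{GH}, and Galatos and Gallardo \cite{GG1} showed that lexicographic products $\m J\lex\ZZ$ suffice. They deduced that $\va{DLP}$ has a decidable equational theory and that it is the join of the varieties $\va{LP}_n$ \cite{GG1,GG2}. Whether $\va{DLP}=\va{LP}$ is recorded as an open problem in both papers. The best partial answers are that periodic $\ell$-pregroups are distributive, due to Galatos and Jipsen \cite{GJ}, and that all $\ell$-pregroups are semidistributive, due to Galatos, Jipsen, Kinyon and P\v{r}enosil \cite{GJKP}.

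Our starting point is the main theorem of Galatos and Santschi \cite[Theorem~6.4]{GS2}. It asserts that a non-periodic distributive $\ell$-pregroup generates $\va{DLP}$, so that proper subvarieties of $\va{DLP}$ are periodic. As stated, this is false. On $\ZZ\lex\ZZ$, consider the map
\begin{equation}\label{eq:example}
f(0,k)=(1,2k),\qquad f(j,k)=(j+1,k)\quad\text{for } j\ne0 .
\end{equation}
It is not periodic, but all idempotents of the algebra that it generates are $2$-periodic, so this algebra satisfies a non-trivial equation (Example~\ref{ex:counter}). Here an equation is \emph{non-trivial} if it fails in some $\ell$-pregroup.

In this paper we prove a corrected theorem, which moreover needs no distributivity hypothesis and comes with an explicit bound. If $e\ge1$ is an idempotent of an $\ell$-pregroup $\m A$, then the \emph{corner} $e\m Ae$ is an $\ell$-pregroup with identity $e$. Our main result, Theorem~\ref{t:main}, says that \emph{an $\ell$-pregroup generates a proper subvariety of $\va{LP}$ iff it embeds into a corner of a periodic $\ell$-pregroup, iff its idempotents have a common period. If it satisfies a non-trivial equation of length $|\varepsilon|$, then it embeds into a corner of an $n$-periodic $\ell$-pregroup with $n<2|\varepsilon|$.}

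The first step, taken in Section~\ref{s:dist}, is to solve the distributivity problem: \emph{every $\ell$-pregroup is distributive} (Theorem~\ref{t:dist}). The proof is a direct calculation, and it makes the representation of \cite{GG1} available for all of $\va{LP}$.

In Section~\ref{s:width} we introduce the \emph{width} of an $\ell$-pregroup, which in any representation is the supremum of the sizes of the fibers of its elements. The algebras of width at most $n$ form a variety $\va W_n$. We show that they have a period on each copy of $\ZZ$ in $\m J\lex\ZZ$. Different copies may have different periods, even when an element maps one to the other, and this is what happens in \eqref{eq:example}.

In Section~\ref{s:sim} we show that one fiber with $k$ points is enough to simulate all order-preserving maps on a $k$-element chain, and that a non-trivial equation $\varepsilon$ can be refuted on at most $2|\varepsilon|$ points. The main theorem follows in Section~\ref{s:main}. It implies that the non-trivial proper subvarieties of $\va{LP}$ are partitioned into intervals with tops $\va W_1,\va W_2,\dots$. In the same section we find continuum many non-periodic subvarieties of $\va W_2$.

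Section~\ref{s:app} contains two applications. We identify the periodic members of $\va W_n$, which gives a complete proof of the axiomatization of $\bigvee_{k=1}^n\va{LP}_k$ stated in \cite{GS2}, and we show that the equational theory of $\va{LP}$ is coNP-complete. No result of \cite{GS2} is assumed, but we use several of its ideas and indicate where.

\section{Preliminaries}\label{s:prelim}

The following rules are well known; see \cite{GJKO,GJ}. We include the proof to make clear that lattice distributivity is not involved.

\begin{lemma}\label{l:basic}
The following hold in every $\ell$-pregroup.
\begin{enumerate}
\item $ab\le c$ iff $b\le a^rc$ iff $a\le cb^\ell$.
\item The maps ${}^\ell$ and ${}^r$ are mutually inverse, fix $1$, reverse products and reverse the order. Hence they interchange $\mt$ and $\jn$.
\item Multiplication distributes over $\mt$ and $\jn$ on both sides.
\item $aa^\ell a=a=aa^ra$, \ $a^\ell aa^\ell=a^\ell$ and $a^raa^r=a^r$.
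\item $(1\mt a)(1\jn a)=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (iv) are immediate from the defining inequalities. If $ba\le1\le ab$, then $b\le baa^\ell\le a^\ell\le a^\ell ab\le b$. So $a^\ell$ is determined by its defining inequalities, which gives $1^\ell=1$, $(ab)^\ell=b^\ell a^\ell$ and $a^{r\ell}=a$. If $a\le b$, then $b^\ell\le b^\ell aa^\ell\le b^\ell ba^\ell\le a^\ell$. The arguments for ${}^r$ are symmetric, so (ii) holds. By (i) and (ii), the maps $x\mapsto ax$ and $x\mapsto xa$ have both upper and lower adjoints, which yields (iii). Finally, expanding $(1\mt a)(1\jn a)$ in the two possible orders shows that it equals both $(1\mt a)\jn(a\mt a^2)\le a$ and $(1\jn a)\mt(a\jn a^2)\ge a$.
\end{proof}

Since ${}^\ell$ and ${}^r$ are determined by their defining inequalities, a map between $\ell$-pregroups that preserves $\mt$, $\jn$, $\cdot$ and $1$ is a homomorphism. For $k\in\ZZ$, we write $a\mapsto a^{[k]}$ for the $k$th power of the automorphism $a\mapsto a^{\ell\ell}$; thus $a$ is $n$-periodic iff $a^{[n]}=a$. Following \cite{GS1}, we put
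\[
\sigma_n(x)=x\mt x^{[1]}\mt\dots\mt x^{[n-1]}\qquad(n\in\ZZ^+).
\]
An element $a$ is \emph{positive} if $a\ge1$. Note that $a^ra$ is always a positive idempotent. We write $\langle a\rangle$ for the subalgebra generated by $a$ and $\vr(\m L)$ for the variety generated by $\m L$. The \emph{length} $|t|$ of a term is the number of occurrences in it of variables and operation symbols, including $\cdot$ and $1$. The length of an equation $s\approx t$ is $|s|+|t|$.

For an order-preserving map $f$ on a chain $\m\Omega$, its \emph{dual residual} and \emph{residual} are
\[
f^\ell(x)=\min\{y: x\le f(y)\},\qquad f^r(x)=\max\{y: f(y)\le x\},
\]
provided that these exist for all $x$. The maps for which both operations can be iterated indefinitely form an $\ell$-pregroup $\m F(\m\Omega)$ under composition and the pointwise order. Its $n$-periodic elements form the subalgebra $\m F_n(\m\Omega)$. We call $\m\Omega$ \emph{discrete} if, up to isomorphism, it is a lexicographic product $\m J\lex\ZZ$ with $\m J$ a non-empty chain. The sets $B_j=\{j\}\times\ZZ$ are then its \emph{blocks}, and $(j,k)+i$ stands for $(j,k+i)$. The next proposition contains everything that we take from the representation theory.

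\begin{proposition}[{\cite[Section~2]{GG1}, \cite[Lemma~2.3]{GG2}}]\label{p:rep}\hfill
\begin{enumerate}
\item Every distributive $\ell$-pregroup embeds into $\m F(\m\Omega)$ for some discrete chain $\m\Omega$.
\item If $\m\Omega$ is discrete, then every order-preserving map $f$ on $\m\Omega$ with a residual and a dual residual is in $F(\m\Omega)$, and $f^{[k]}(x)=f(x-k)+k$ for all $k\in\ZZ$.
\end{enumerate}
\end{proposition}

From now on $\m\Omega=\m J\lex\ZZ$ is discrete. By (ii), $F(\m\Omega)$ contains every map $(j,k)\mapsto(\alpha(j),f_j(k))$, where $\alpha$ is an automorphism of $\m J$ and the maps $f_j\colon\ZZ\to\ZZ$ are order-preserving and finite-to-one. For $f\in F(\m\Omega)$ and $p,q\in\Omega$ we have
\begin{equation}\label{eq:res}
\begin{aligned}
f^\ell(p)\le q&\iff f(q)\ge p, &\qquad f^\ell(p)\ge q&\iff f(q-1)\le p-1,\\
f^r(p)\ge q&\iff f(q)\le p, & f^r(p)\le q&\iff f(q+1)\ge p+1 .
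\end{aligned}
\end{equation}
The left column is residuation, and the right column follows from it by negation. A \emph{fiber} of $f$ is a non-empty preimage of a point. The fiber that contains $x$ is the interval $[f^\ell f(x),f^rf(x)]$. In particular, a finite fiber lies in a single block.

\section{Distributivity}\label{s:dist}

In this section we prove that $\va{LP}=\va{DLP}$. The essential step is the following identity. We obtain it by showing that its left-hand side $a$ satisfies $aa^\ell=a$.

\begin{lemma}\label{l:key}
Every element $b$ of an $\ell$-pregroup satisfies $(1\mt b)\jn(1\mt b^\ell)=1$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:basic} throughout. Put $p=1\jn b$ and $q=1\mt b$, so that
\[
qp=b,\qquad p^rq^r=b^r,\qquad p^\ell=1\mt b^\ell,\qquad q^r=1\jn b^r .
\]
Let $a=q\jn p^\ell$. Then $a\le1$, and we have to show that $1\le a$. First,
\[
app^\ell=qpp^\ell\jn p^\ell pp^\ell=bp^\ell\jn p^\ell=pp^\ell .
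\]
Multiplying on the right by $p$ gives
\begin{equation}\label{eq:ap}
ap=p .
\end{equation}
As $1\le p$ and $pp^r\le1$, it follows that $p^r\le pp^r=app^r\le a$. Hence $a\ge q\jn p^r$, and so
\[
aq^rq\ge qq^rq\jn p^rq^rq=q\jn b^rq=q^rq .
\]
Multiplying on the right by $q^r$ gives $aq^r\ge q^r$. Since $a\le1$, we get
\begin{equation}\label{eq:aq}
aq^r=q^r .
\end{equation}
Applying ${}^\ell$ to \eqref{eq:ap} and \eqref{eq:aq} yields $p^\ell a^\ell=p^\ell$ and $qa^\ell=q$. Therefore
\[
1\le aa^\ell=qa^\ell\jn p^\ell a^\ell=q\jn p^\ell=a .\qedhere
\]
\end{proof}

The first item of the next lemma is a familiar fact about negative cones of residuated lattices. Lemma~\ref{l:key} allows us to extend it to arbitrary elements.

\begin{lemma}\label{l:atone}
The following hold in every $\ell$-pregroup.
\begin{enumerate}
\item If $c\jn u=c\jn v=1$, then $c\jn(u\mt v)=1$.
\item If $1\le x\jn y$, then $(1\mt x)\jn(1\mt y)=1$.
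\item If $1\le z\jn x$ and $1\le z\jn y$, then $1\le z\jn(x\mt y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $c,u,v\le1$, we have $1=(c\jn u)(c\jn v)\le c\jn uv\le c\jn(u\mt v)\le1$.

(ii) Let $c=(1\mt x)\jn(1\mt y)$. Lemma~\ref{l:key}, for $b=x^r$ and for $b=y^r$, gives $c\jn(1\mt x^r)=1$ and $c\jn(1\mt y^r)=1$. By (i), $c\jn w=1$ for $w=1\mt x^r\mt y^r$. Now $xw\le x\mt xx^r\le x\mt1$, and likewise $yw\le y\mt1$. Thus $w\le(x\jn y)w=xw\jn yw\le c$, and so $c=c\jn w=1$.

(iii) By (ii), $(1\mt z)\jn(1\mt x)=1$ and $(1\mt z)\jn(1\mt y)=1$. By (i), we get $1=(1\mt z)\jn(1\mt x\mt y)\le z\jn(x\mt y)$.
\end{proof}

\begin{theorem}\label{t:dist}
Every $\ell$-pregroup is distributive.
\end{theorem}

\begin{proof}
Given $x,y,z$, let $w=(z\jn x)\mt(z\jn y)$. Then $1\le w^rw\le w^rz\jn w^rx$, and likewise $1\le w^rz\jn w^ry$. By Lemmas~\ref{l:atone}(iii) and~\ref{l:basic}(iii),
\[
1\le w^rz\jn(w^rx\mt w^ry)=w^r\bigl(z\jn(x\mt y)\bigr).
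\]
Hence $w\le z\jn(x\mt y)$ by Lemma~\ref{l:basic}(i). The reverse inequality holds in all lattices.
\end{proof}

Together with Proposition~\ref{p:rep}(i), this gives the following fact, which we will use without further mention.

\begin{corollary}\label{c:rep}
Every $\ell$-pregroup embeds into $\m F(\m\Omega)$ for some discrete chain $\m\Omega$.
\end{corollary}

\section{Width and corners}\label{s:width}

In this section we define the width and describe the algebras for which it is finite. For $n\in\ZZ^+$, let $\va W_n$ be the variety of $\ell$-pregroups that satisfy
\[
\sigma_n(x^rx)\approx1 .
\]
The \emph{width} of $\m L$ is the least $n$ with $\m L\in\va W_n$, or $\infty$ if there is no such $n$. Note that $\va W_1$ is the variety of $\ell$-groups.

\begin{lemma}\label{l:width}
An algebra $\m L\le\m F(\m\Omega)$ is in $\va W_n$ iff every fiber of every element of $L$ has at most $n$ points.
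\end{lemma}

\begin{proof}
For $f\in L$, the positive map $e=f^rf$ sends each point to the top of its fiber under $f$, and $\sigma_n(e)(x)=\min\{e(x-i)+i:0\le i<n\}$. So $\sigma_n(e)(x)=x$ iff one of $x-n+1,\dots,x$ is the top of a fiber, iff $f$ is not constant on $[x-n+1,x+1]$. Thus $\sigma_n(e)=1$ iff no fiber of $f$ contains $n+1$ consecutive points. Since fibers are closed intervals, the claim follows.
\end{proof}

In particular $\va W_n\subseteq\va W_{n+1}$. Also $\va{LP}_n\subseteq\va W_n$, because an $n$-periodic map satisfies $f(x+n)=f(x)+n$. The map $x\mapsto n\lfloor x/n\rfloor$ shows that $\m F_n(\ZZ)$ has width exactly $n$.

The next lemma says that the elements of an algebra of finite width are \emph{composite} in the sense of \cite{GS2}.

\begin{lemma}\label{l:blocks}
If $\m L\le\m F(\m\Omega)$ has finite width, then for each $f\in L$ there is an automorphism $\widetilde f$ of $\m J$ with $f[B_j]\subseteq B_{\widetilde f(j)}$ for all $j\in J$. Moreover, $\widetilde{f^\ell}=\widetilde{f^r}=\widetilde f^{-1}$.
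\end{lemma}

\begin{proof}
The map $f^\ell$ has the constant value $x+1$ on the interval $(f(x),f(x+1)]$, so this interval is finite. Hence $f(x)$ and $f(x+1)$ are in the same block, and $f$ induces an order-preserving map $\widetilde f$ on $\m J$. The points $f^\ell f(x)$ and $f^rf(x)$ lie in the finite fiber of $f$ that contains $x$, and therefore in the block of $x$. So $\widetilde{f^\ell}\widetilde f=\widetilde{f^r}\widetilde f=\mathrm{id}$. Applying this to $f^r$ and to $f^\ell$ in place of $f$ gives $\widetilde f\widetilde{f^r}=\widetilde f\widetilde{f^\ell}=\mathrm{id}$.
\end{proof}

We now let the period depend on the block. Given $\mu\colon J\to\ZZ^+$, we write $\mu(x)=\mu(j)$ for $x\in B_j$, and we define an automorphism of $\m\Omega$ by $\tau_\mu(x)=x+\mu(x)$. Conjugation by $\tau_\mu$ is an automorphism of $\m F(\m\Omega)$, so the elements that commute with $\tau_\mu$ form a subalgebra $\m F_\mu(\m\Omega)$. Explicitly, $f\in F(\m\Omega)$ lies in $F_\mu(\m\Omega)$ iff
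\[
f\bigl(x+\mu(x)\bigr)=f(x)+\mu\bigl(f(x)\bigr)\qquad\text{for all }x\in\Omega .
\]
If $\mu$ is constant with value $n$, then this algebra is $\m F_n(\m\Omega)$, and we write $\tau_n$ for $\tau_\mu$.

\begin{lemma}\label{l:Fmu}
Let $\mu\colon J\to\{1,\dots,n\}$, and let $N\in\ZZ^+$ be a common multiple of the values of $\mu$. Then $\m F_\mu(\m\Omega)\in\va W_n$, and the following hold for $f\in F_\mu(\m\Omega)$.
\begin{enumerate}
\item $f^{[N]}(x)=f(x)+\frac{N}{\mu(x)}\bigl(\mu(x)-\mu(f(x))\bigr)$ for all $x\in\Omega$.
\item $f$ is periodic iff $f$ is $N$-periodic iff $\mu(f(x))=\mu(x)$ for all $x\in\Omega$.
\item If $f$ is idempotent, then $f$ is $N$-periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f(x+n)\ge f(x+\mu(x))>f(x)$, so Lemma~\ref{l:width} gives the first claim. For $k=N/\mu(x)$ we have $f(x-N)=f\tau_\mu^{-k}(x)=\tau_\mu^{-k}f(x)=f(x)-k\mu(f(x))$, which proves (i). The second equivalence in (ii) follows from (i). If $f$ is $d$-periodic, then it is $dN$-periodic, and (i) with $dN$ in place of $N$ gives $\mu(f(x))=\mu(x)$ for all $x$. This proves (ii). If $f$ is idempotent, then $x$ and $f(x)$ lie in the same finite fiber, hence in the same block, so (iii) follows from (ii).
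\end{proof}

Conversely, every algebra of finite width lies in some $\m F_\mu(\m\Omega)$. The proof adapts to each block the maximality argument used for $\m F(\ZZ)$ in \cite[Lemma~4.1]{GS2}.

\begin{proposition}\label{p:structure}
Let $\m L\le\m F(\m\Omega)$ have finite width. For $j\in J$, let $\mu(j)$ be the largest size of a fiber contained in $B_j$, over all elements of $L$. Then $\m L\le\m F_\mu(\m\Omega)$.
\end{proposition}

\begin{proof}
The fibers of $g^{[k]}$ are the fibers of $g$ translated by $k$. Hence some element of $L$ is constant on a given interval of $B_j$ iff that interval has at most $\mu(j)$ points.

Let $f\in L$ and $x\in\Omega$, and put $m=\mu(x)$ and $m'=\mu(f(x))$. If $f(x+m)<f(x)+m'$, then $[f(x),f(x+m)]$ has at most $m'$ points, so some $g\in L$ is constant on it. But then $gf$ is constant on the $m+1$ points of $[x,x+m]$, which is impossible. Therefore
\begin{equation}\label{eq:half}
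f\bigl(x+\mu(x)\bigr)\ge f(x)+\mu\bigl(f(x)\bigr)\qquad\text{for all }f\in L,\ x\in\Omega .
\end{equation}
For the reverse inequality, let $y=f(x)+1$. Then $\mu(y)=m'$. Also $f^\ell(y)\ge x+1$ by \eqref{eq:res}, and $\mu(f^\ell(y))=m$ by Lemma~\ref{l:blocks}. So \eqref{eq:half}, applied to $f^\ell$ and $y$, gives
\[
f^\ell(y+m')\ge f^\ell(y)+m\ge x+m+1 .
\]
By \eqref{eq:res}, this means that $f(x+m)\le y+m'-1=f(x)+m'$.
\end{proof}

To remove the reference to a representation, we borrow the notion of a corner from ring theory. Let $e$ be a positive idempotent of an $\ell$-pregroup $\m A$. The set $eAe=\{a\in A: ea=a=ae\}$ is closed under $\mt$, $\jn$ and multiplication, and $e$ is its identity element. For $a\in eAe$ we have
\begin{gather*}
(ea^\ell e)a=ea^\ell a\le e\le aa^\ell e=a(ea^\ell e),\\
a(ea^re)=aa^re\le e\le ea^ra=(ea^re)a .
\end{gather*}
So $eAe$, with the unary operations $a\mapsto ea^\ell e$ and $a\mapsto ea^re$, is an $\ell$-pregroup $e\m Ae$. We call it a \emph{corner} of $\m A$.

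\begin{proposition}\label{p:corner}
An $\ell$-pregroup is in $\va W_n$ iff it embeds into a corner of an $n$-periodic $\ell$-pregroup.
\end{proposition}

\begin{proof}
Let $\m L\in\va W_n$. By Proposition~\ref{p:structure} we may assume that $\m L\le\m F_\mu(\m\Omega)$ with $\mu\le n$. Define
\[
\iota\bigl(j,k\mu(j)+i\bigr)=(j,kn+i)\qquad\text{for } j\in J,\ k\in\ZZ,\ 0\le i<\mu(j).
\]
This map is strictly increasing and sends each block into itself, so $\iota\in F(\m\Omega)$ and $\iota^\ell\iota=1$. Moreover $\iota\tau_\mu=\tau_n\iota$, and applying ${}^\ell$ and rearranging gives $\tau_\mu\iota^\ell=\iota^\ell\tau_n$. Hence $\Phi(f)=\iota f\iota^\ell$ commutes with $\tau_n$ for all $f\in L$. The map $\Phi$ preserves $\mt$, $\jn$ and products, and it is injective because $\iota^\ell\Phi(f)\iota=f$. Thus $e=\Phi(1)=\iota\iota^\ell$ is a positive idempotent of $\m F_n(\m\Omega)$, and $\Phi$ embeds $\m L$ into $e\m F_n(\m\Omega)e$.

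Conversely, let $e$ be a positive idempotent of an $n$-periodic algebra $\m A\le\m F(\m\Omega)$. The image $\Delta=e[\Omega]$ is closed under $x\mapsto x\pm n$, so it forms a discrete chain $\m\Delta$. Every $a\in eAe$ maps $\Delta$ into $\Delta$ and is determined by its restriction to $\Delta$. Restriction preserves $\mt$, $\jn$ and products, and it sends $e$ to the identity map. Consequently it sends $ea^\ell e$ and $ea^re$ to the dual residual and the residual of $a|_\Delta$, and so it embeds $e\m Ae$ into $\m F(\m\Delta)$. Each fiber of $a|_\Delta$ is contained in a fiber of $a$, which has at most $n$ points. By Lemma~\ref{l:width}, $e\m Ae\in\va W_n$.
\end{proof}

\section{Simulating maps on finite chains}\label{s:sim}

In this section we show that an algebra of large width refutes all short non-trivial equations. The idea of transferring failures by matching functions on a finite interval is that of the simulations of \cite[Section~5]{GS2}. Here the matching functions are given by explicit terms.

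\begin{lemma}\label{l:interpolate}
Suppose that $f\in F(\m\Omega)$ has a fiber $[z,w]$ with at least $k$ points, and let $I=[z,z+k-1]$. Then every order-preserving map $\varphi\colon I\to I$ is the restriction of an element of $\langle f\rangle$.
\end{lemma}

\begin{proof}
Let $d=f^\ell f$ and $e=f^rf$. On $[z,w]$ these maps have the constant values $z$ and $w$, respectively. Also, $d(x)>w$ for $x>w$, and $e(x)<z$ for $x<z$.

For $0\le j<k$, let $c_j=d^{[j]}e$. As $w-j\in[z,w]$, for all $x\in I$ we have
\[
c_j(x)=d(w-j)+j=z+j .
\]
For $0<i<k$, let $h_i=de^{[i]}$, and let $x\in I$. If $x<z+i$, then $x\le e^{[i]}(x)=e(x-i)+i<z+i$, so $h_i(x)=z$. If $x\ge z+i$, then $e^{[i]}(x)=w+i$, so $h_i(x)>w$. Hence, on $I$, the map $c_j\mt h_i$ has the value $z$ below $z+i$ and the value $z+j$ from $z+i$ on. Writing $\varphi(z+i)=z+j_i$, we have $j_0\le\dots\le j_{k-1}$, and so $\varphi$ is the restriction of
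\[
c_{j_0}\jn(c_{j_1}\mt h_1)\jn\dots\jn(c_{j_{k-1}}\mt h_{k-1}).\qedhere
\]
\end{proof}

Next we bound the number of points needed to refute an equation, by a version of the diagram method of \cite{HM,GG1}. The bound is linear because we record only one inequality for each subterm, rather than its exact value.

Let $\vec f=(f_1,\dots,f_v)$ be a tuple in $F(\m\Omega)$ and let $D\subseteq\Omega$ be finite. A \emph{copy of $\vec f$ on $D$} consists of a discrete chain $\m\Omega'$, a tuple $\vec g=(g_1,\dots,g_v)$ in $F(\m\Omega')$ and a strictly increasing map $\theta\colon D\to\Omega'$ such that:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\theta(x+1)=\theta(x)+1$ whenever $x,x+1\in D$;
\item $f_i(x)\lhd y$ implies $g_i(\theta(x))\lhd\theta(y)$, for all $i$, all $x,y\in D$ and ${\lhd}\in\{\le,\ge\}$.
\end{enumerate}
A copy on $D$ restricts to a copy on each subset of $D$.

\begin{lemma}\label{l:witness}
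Let $t$ be a term, let ${\lhd}\in\{\le,\ge\}$, and suppose that $t(\vec f)(p)\lhd q$. Then there is a set $D\subseteq\Omega$, with $p,q\in D$ and $|D|\le2|t|$, such that $t(\vec g)(\theta(p))\lhd\theta(q)$ in every copy of $\vec f$ on $D$.
\end{lemma}

\begin{proof}
We use induction on $t$, for all $p$, $q$ and $\lhd$ simultaneously. If $t$ is a variable or $1$, then $D=\{p,q\}$ works, by (C2) or by the monotonicity of $\theta$.

Let $t=t_1t_2$ and put $z=t_2(\vec f)(p)$. Take the union $D$ of the sets obtained for $t_2(\vec f)(p)\lhd z$ and for $t_1(\vec f)(z)\lhd q$. In a copy on $D$, the monotonicity of $t_1(\vec g)$ gives $t(\vec g)(\theta(p))\lhd t_1(\vec g)(\theta(z))\lhd\theta(q)$.

Let $t$ be $t_1\mt t_2$ or $t_1\jn t_2$. Over any chain, the statement $t(\vec f)(p)\lhd q$ is equivalent to the conjunction or to the disjunction of the two statements $t_i(\vec f)(p)\lhd q$. Which of these applies depends only on the connective and on $\lhd$. So we may take the union of the sets obtained for those of the two statements that are true.

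Finally, let $t$ be $u^\ell$ or $u^r$. By \eqref{eq:res}, the statement $t(\vec f)(p)\lhd q$ is equivalent to $u(\vec f)(q+\eta)\rhd p+\eta$, where $\rhd$ is the converse of $\lhd$ and $\eta\in\{-1,0,1\}$ depends only on the connective and on $\lhd$. Take the set obtained for the latter statement and add $p$ and $q$. The resulting set $D$ has at most $2|u|+2=2|t|$ points. In a copy on $D$, the induction hypothesis and (C1) give $u(\vec g)(\theta(q)+\eta)\rhd\theta(p)+\eta$. By \eqref{eq:res} in $\m\Omega'$, we get $t(\vec g)(\theta(p))\lhd\theta(q)$.
\end{proof}

\begin{lemma}\label{l:finite}
Let $\varepsilon$ be a non-trivial equation $s\approx t$ in $v$ variables. Then there are $k\le2|\varepsilon|$, a point $a$ of $K=\{0,\dots,k-1\}$, and order-preserving maps $\varphi_1,\dots,\varphi_v\colon K\to K$ with the following property. If $\m\Omega'$ is discrete, $z\in\Omega'$, and $g_1,\dots,g_v\in F(\m\Omega')$ satisfy $g_i(z+x)=z+\varphi_i(x)$ for all $i$ and all $x\in K$, then $s(\vec g)(z+a)\ne t(\vec g)(z+a)$.
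\end{lemma}

\begin{proof}
By Corollary~\ref{c:rep}, $\varepsilon$ fails in some $\m F(\m\Omega)$. By symmetry we may assume that $q=s(\vec f)(p)<t(\vec f)(p)=q'$ for some $\vec f$ and $p$. Let $D$ be the union of the sets given by Lemma~\ref{l:witness} for $s(\vec f)(p)\le q$ and for $t(\vec f)(p)\ge q'$. Put $k=|D|\le2|\varepsilon|$, and let $\beta\colon D\to K$ be the order isomorphism. For $x\in\Omega$, let $\rho(x)$ be the least $y\in D$ with $x\le y$, or $\max D$ if there is none. Then $\rho\colon\Omega\to D$ is order-preserving and fixes $D$ pointwise. We set $\varphi_i=\beta\rho f_i\beta^{-1}$ and $a=\beta(p)$.

Given $z$ and $\vec g$ as in the statement, let $\theta(x)=z+\beta(x)$ for $x\in D$. Points of $D$ that are adjacent in $\m\Omega$ are adjacent in $D$, so (C1) holds. For $x,y\in D$ we have $g_i(\theta(x))=\theta(\rho f_i(x))$, and $f_i(x)\lhd y$ implies $\rho f_i(x)\lhd y$, so (C2) holds as well. Hence
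\[
s(\vec g)(\theta(p))\le\theta(q)<\theta(q')\le t(\vec g)(\theta(p)).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:bound}
An $\ell$-pregroup that satisfies a non-trivial equation $\varepsilon$ has width less than $2|\varepsilon|$.
\end{proposition}

\begin{proof}
Suppose that $\m L\le\m F(\m\Omega)$ has width at least $2|\varepsilon|$, possibly infinite. By Lemma~\ref{l:width}, some element of $L$ has a fiber $[z,w]$ with at least $2|\varepsilon|$ points. By Lemma~\ref{l:interpolate}, $L$ then contains maps $g_1,\dots,g_v$ as in Lemma~\ref{l:finite}. So $\varepsilon$ fails in $\m L$.
\end{proof}

Lemma~\ref{l:interpolate} also gives a lower bound for the variety generated by an algebra of finite width. The last step of the proof is a special case of \cite[Theorem~3.18]{GS1}.

\begin{proposition}\label{p:Fn}
If $\m L$ is a non-trivial $\ell$-pregroup of finite width $n$, then $\m F_n(\ZZ)\in\vr(\m L)$.
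\end{proposition}

\begin{proof}
If $n=1$, then $\m L$ is an $\ell$-group, and any element $a>1$ generates a copy of $\ZZ\cong\m F_1(\ZZ)$. So let $n\ge2$, and let $\m L\le\m F_\mu(\m\Omega)$ be as in Proposition~\ref{p:structure}. Some block $B_j$ contains a fiber with $n$ points, so $\mu(j)=n$. We identify $B_j$ with $\ZZ$ in such a way that this fiber is $[0,n-1]$. By Lemma~\ref{l:blocks}, the elements $f\in L$ with $\widetilde f(j)=j$ form a subalgebra, and restriction to $B_j$ is a homomorphism from it onto some $\m M\le\m F_n(\ZZ)$.

By Lemma~\ref{l:interpolate}, $M$ contains the $n$-periodic extension of every order-preserving map on $[0,n-1]$. In particular, it contains $d(x)=n\lfloor x/n\rfloor$, as well as the map $c$ that adds $1$ to the multiples of $n$ and fixes all other points. So it contains $\tau_1=c\jn c^{[1]}\jn\dots\jn c^{[n-1]}$. For $h\in F_n(\ZZ)$ and $0\le i<n$ we have
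\[
\tau_1^{h(i)}d\,\tau_1^{-i}(x)=h\bigl(i+n\lfloor(x-i)/n\rfloor\bigr)\le h(x),
\]
with equality when $x\equiv i\pmod n$. Thus $h$ is the join of these $n$ elements of $M$, and $\m M=\m F_n(\ZZ)$.
\end{proof}

\section{Proper subvarieties of \texorpdfstring{$\va{LP}$}{LP}}\label{s:main}

We now combine the preceding sections to obtain the main theorem. Afterwards we show that its conclusion cannot be strengthened to periodicity.

\begin{theorem}\label{t:main}
The following are equivalent for every $\ell$-pregroup $\m L$.
\begin{enumerate}
\item $\vr(\m L)\ne\va{LP}$.
\item $\m L$ has finite width.
\item $\m L$ embeds into a corner of a periodic $\ell$-pregroup.
\item $\m L$ embeds into $\m F_\mu(\m\Omega)$ for some discrete chain $\m\Omega$ and some bounded $\mu$.
\item There is an $N\in\ZZ^+$ such that all idempotents of $\m L$ are $N$-periodic.
\end{enumerate}
Moreover, if $\m L$ satisfies a non-trivial equation $\varepsilon$, then its width $n$ is less than $2|\varepsilon|$, and one can take an $n$-periodic $\ell$-pregroup in \textup{(iii)}, $\mu\le n$ in \textup{(iv)}, and $N=\lcm(1,\dots,n)$ in \textup{(v)}.
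\end{theorem}

\begin{proof}
Proposition~\ref{p:bound} gives (i)$\Rightarrow$(ii), Proposition~\ref{p:corner} gives (ii)$\Leftrightarrow$(iii), Proposition~\ref{p:structure} gives (ii)$\Rightarrow$(iv), and Lemma~\ref{l:Fmu}(iii) gives (iv)$\Rightarrow$(v), in each case with the stated bounds. If (v) holds, then $\m L$ satisfies $(x^rx)^{[N]}\approx x^rx$. This equation fails in $\m F(\ZZ)$: the map $c$ that sends $0$ to $1$ and fixes all other points satisfies $c^rc=c$ and is not periodic. So (i) holds.
\end{proof}

\begin{corollary}\label{c:intervals}
For every non-trivial proper subvariety $\va V$ of $\va{LP}$ there is exactly one $n\in\ZZ^+$ with $\vr(\m F_n(\ZZ))\subseteq\va V\subseteq\va W_n$.
\end{corollary}

\begin{proof}
For existence, apply Theorem~\ref{t:main} and Proposition~\ref{p:Fn} to the free algebra of $\va V$ on countably many generators. Uniqueness holds because $\m F_n(\ZZ)\in\va W_m$ iff $n\le m$.
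\end{proof}

\begin{remark}
The bound $2|\varepsilon|$ is optimal up to a constant factor. Let $t_1=x^rx$ and $t_{k+1}=t_1\mt t_k^{\ell\ell}$. Then $t_n\approx1$ has length $7n-2$ and axiomatizes $\va W_n$, so it is non-trivial and has a model of width $n$.
\end{remark}

\begin{remark}
Theorem~\ref{t:main} confirms the conclusion of \cite[Theorem~6.4]{GS2} for two natural classes. A non-periodic subalgebra of $\m F(\ZZ)$ generates $\va{LP}$, because the function $\mu$ of Proposition~\ref{p:structure} is constant when there is only one block. By (v), the same is true of every non-periodic $\ell$-pregroup that is generated by idempotent and invertible elements, since invertible elements are $1$-periodic.
\end{remark}

\begin{example}\label{ex:counter}
Let $\m\Omega=\ZZ\lex\ZZ$, and let $\mu(j)=1$ for $j\le0$ and $\mu(j)=2$ for $j>0$. The map $f$ of \eqref{eq:example} is in $F(\m\Omega)$. It commutes with $\tau_\mu$: on $B_0$ we have $f(0,k+1)=f(0,k)+2$, and for $j\ne0$ we have $\mu(j+1)=\mu(j)$. Hence $\langle f\rangle\in\va W_2$ by Lemma~\ref{l:Fmu}, and so $\m F_3(\ZZ)\notin\vr(\langle f\rangle)$. On the other hand,
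\[
f^{[n]}(0,0)=(1,-n)\ne(1,0)=f(0,0)\qquad\text{for all }n\in\ZZ^+ .
\]
Thus $\langle f\rangle$ is a non-periodic distributive $\ell$-pregroup that does not generate $\va{DLP}$, contrary to Theorem~6.4 and Corollary~6.5 of \cite{GS2}.

The gap in that paper is in the proof of its Proposition~4.5. There its Lemma~4.4, which assumes strict positivity, is applied to the local components of a strictly positive map. These need not be positive: our $f$ is strictly positive, while its component $k\mapsto2k$ is not. Indeed, all idempotents of $\langle f\rangle$ are $2$-periodic by Lemma~\ref{l:Fmu}(iii), so $f$ is also a counterexample to that proposition.
\end{example}

\begin{theorem}\label{t:continuum}
The variety $\va W_2$ has continuum many non-periodic subvarieties.
\end{theorem}

\begin{proof}
For a prime $q$, let $\mu_q(j)=2$ if $q\mid j$ and $\mu_q(j)=1$ otherwise, and put $\m A_q=\m F_{\mu_q}(\ZZ\lex\ZZ)\in\va W_2$. For $i\ge0$, let $u_i(x)=(x^{i+1})^\ell x^{[2]}x^i$. By \eqref{eq:res} and Lemma~\ref{l:Fmu}(i), for every $f\in A_q$ and every point $y$,
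\begin{align*}
u_i(f)(y)>y&\iff f^{[2]}(f^i(y))>f(f^i(y))\\
&\iff\mu_q(f^i(y))>\mu_q(f^{i+1}(y)).
\end{align*}
By Lemma~\ref{l:blocks}, $\widetilde f$ is the translation by some $d\in\ZZ$. So, for $y\in B_j$, the last condition says that $q\mid j+id$ and $q\nmid d$.

For a prime $p$, let $\varepsilon_p$ be the equation $(u_0(x)\mt u_p(x))\jn1\approx1$. If it fails in $\m A_q$, then there are $j,d$ with $q\mid j$, $q\mid j+pd$ and $q\nmid d$, which forces $q=p$. Conversely, the map
\[
f(j,k)=\bigl(j+1,\lfloor k\mu_p(j+1)/\mu_p(j)\rfloor\bigr)
\]
is in $A_p$, has $d=1$, and refutes $\varepsilon_p$ at the point $(0,0)$. It is not periodic, by Lemma~\ref{l:Fmu}(ii). Hence, for each non-empty set $S$ of primes, the variety generated by $\{\m A_q:q\in S\}$ is a non-periodic subvariety of $\va W_2$ that satisfies $\varepsilon_p$ iff $p\notin S$. These varieties are pairwise distinct.
\end{proof}

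\section{Two applications}\label{s:app}

We first determine which algebras of finite width are periodic. The equivalence of (i) and (ii) below answers a question from \cite[Remark~2.5]{GS1}. For distributive algebras it is stated as Proposition~7.6 of \cite{GS2}, but the proof there relies on the periodicity of proper varieties.

\begin{proposition}\label{p:periodic}
The following are equivalent for an $\ell$-pregroup $\m L$ and $n\in\ZZ^+$.
\begin{enumerate}
\item $\m L\in\bigvee_{k=1}^n\va{LP}_k$.
\item $\m L$ satisfies $\sigma_n(x)\sigma_n(x)^\ell\approx1$.
\item $\m L$ is periodic and has width at most $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii) It suffices to check the equation in $\va{LP}_k$ for $k\le n$. If $a$ is $k$-periodic, then $u=\sigma_n(a)=\sigma_k(a)$ satisfies $u^{[1]}=u$. So $u^\ell=u^r$, and $1\le uu^\ell=uu^r\le1$.

(ii)$\Rightarrow$(iii) Let $a\in L$, $e=a^ra$ and $u=\sigma_n(e)$. Since $1\le u\le u^2\le e^{[i]}e^{[i]}=e^{[i]}$ for $0\le i<n$, the element $u$ is idempotent. By (ii), $u=uuu^\ell=uu^\ell=1$. Thus $\m L\in\va W_n$, and we may assume that $\m L\le\m F_\mu(\m\Omega)$ with $\mu\le n$.

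Now let $f\in L$ and $j\in J$. The map $g=\sigma_n(f)$ satisfies $\widetilde g=\widetilde f$, and it is surjective because $gg^\ell=1$. So it maps $B_j$ onto $B_{\widetilde f(j)}$. As $g$ commutes with $\tau_\mu$, it induces a surjection from the $\mu(j)$ orbits of $\tau_\mu$ in the first block to the $\mu(\widetilde f(j))$ orbits in the second. Hence $\mu(\widetilde f(j))\le\mu(j)$. The same argument for $f^\ell$ and $\widetilde f(j)$ gives the reverse inequality. By Lemma~\ref{l:Fmu}(ii), $\m L$ is $\lcm(1,\dots,n)$-periodic.

(iii)$\Rightarrow$(i) Let $\m L\le\m F_\mu(\m\Omega)$ with $\mu\le n$. For each value $k$ of $\mu$, the set $\Omega_k=\{x\in\Omega:\mu(x)=k\}$ is invariant under $L$, by Lemma~\ref{l:Fmu}(ii). Restriction to these sets embeds $\m L$ into the product of the algebras $\m F_k(\m\Omega_k)$.
\end{proof}

By Proposition~\ref{p:bound}, a periodic variety that satisfies a non-trivial equation $\varepsilon$ is therefore contained in $\bigvee_{k<2|\varepsilon|}\va{LP}_k$.

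Theorem~\ref{t:dist} and the decidability result of \cite{GG1} already show that $\va{LP}$ has a decidable equational theory. The linear bound of Lemma~\ref{l:finite} gives its exact complexity, which is the same as for $\ell$-groups \cite{GM}.

\begin{theorem}\label{t:conp}
The equational theory of $\ell$-pregroups is coNP-complete.
\end{theorem}

\begin{proof}
To certify that an equation $\varepsilon$ is non-trivial, we guess $k$, $a$ and $\varphi_1,\dots,\varphi_v$ as in Lemma~\ref{l:finite} and extend each $\varphi_i$ to a map $g_i\in F_k(\ZZ)$. We then check that the two sides of $\varepsilon$, evaluated at $\vec g$, differ at the point $a$. By that lemma, some guess succeeds iff $\varepsilon$ is non-trivial. By induction, the value of a subterm $u$ is a $k$-periodic map that moves each point by at most $k|u|$. Such a map is determined by its table on $[0,k-1]$, and this table can be computed in polynomial time from the tables of the immediate subterms of $u$. So the equational theory is in coNP.

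Hardness is inherited from distributive lattices \cite{HRB}, and we recall the reduction. Given a propositional formula in conjunctive normal form, replace each literal $\neg x_i$ by a new variable $y_i$ to obtain a lattice term $t$. The formula is unsatisfiable iff $t\le\bigvee_i(x_i\mt y_i)$ holds in the two-element lattice, that is, in all distributive lattices. By Theorem~\ref{t:dist}, and because the $\ell$-group $\ZZ$ has a two-element sublattice, this is the case iff the inequality holds in $\va{LP}$.
\end{proof}

\end{document}
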